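\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zq}{\Z[q^{\pm1}]}
\newcommand{\uq}{\mathbf{U}_q(\mathfrak{sl}(1|1))}
\newcommand{\un}{\mathbf{U}_n}
\newcommand{\qn}{[n]_q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ot}{\otimes}
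\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}

\begin{document}
\title{A minimal monoidal categorification of $\uq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n>0$ we construct an idempotent complete monoidal triangulated category whose Grothendieck ring is the integral form $\un$ of $\uq$ and in which all defining relations of $\un$ are lifted. For $n\geq2$ its unit has a one-dimensional space of graded self-extensions in each degree $i\geq0$. We prove that this is optimal: in any such category none of these spaces vanishes. In particular, the perfect complexes over a finite dimensional graded algebra never give such a categorification. The minimum is attained over a field $k$ if and only if the $2n$-th cyclotomic polynomial has a root in $k$.
\end{abstract}
\maketitle

\section{Introduction}
To categorify a ring is to realize it as the Grothendieck ring of a monoidal category, so that its relations come from isomorphisms and distinguished triangles.
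The quantum group $\uq$ is a natural candidate because its representations give the Alexander polynomial \cite{KS}.
Khovanov \cite{Kh2} introduced a monoidal category for the positive half of quantum $\mathfrak{gl}(1|1)$, and Manion and Rouquier \cite{MR} studied its $2$-representations.
Tensor product representations were categorified by Sartori \cite{Sa}, Tian \cite{T2}, Ellis-Petkova-V\'ertesi \cite{EPV} and Oblomkov-Rozansky \cite{OR}.
In \cite{T2} Tian also lifted the multiplication and comultiplication of a variant of $\uq$ with $EF+FE=1-T$.
This paper concerns the following integral form, in which the commutator is a quantum integer.

\begin{defn}
For $n>0$ put $\qn=q^{n-1}+q^{n-3}+\cdots+q^{1-n}$. Let $\un$ be the $\zq$-algebra generated by $E$ and $F$ subject to
$$E^2=F^2=0, \qquad EF+FE=\qn.$$
\end{defn}

The closest earlier result is due to Tian \cite[Theorem 1.3]{T1}.
He constructed triangulated categories with Grothendieck groups $\un\ot\un$ and $\un$, and an exact functor between them which induces the multiplication.
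His category for $\un$ lies in the homotopy category $\mathbf{K}^b(R_n)$ of bounded complexes of finitely generated graded projective modules over a finite dimensional algebra $R_n$, which categorifies a Clifford algebra of rank $2^{n+1}$.
No associativity of the functor is established there.
For $n\geq2$ the subcategory is not idempotent complete, and the square of the lift of $E$ is not zero \cite[Remark 5.2]{T1}.
An infinite Clifford algebra was given a monoidal categorification in \cite{T3}.

We ask for associativity, idempotent completeness and the relations at the same time.
A {\em monoidal triangulated category} over a field $k$ is an essentially small $k$-linear triangulated category with a $k$-linear monoidal structure that is exact in each variable.
We write $AB$ for $A\ot B$ and $\one$ for the unit.

\begin{defn}[Strong categorification]\label{strong}
A {\em strong categorification} of $\un$ is an idempotent complete monoidal triangulated category $\C$, with an invertible object $\Q$ and objects $\E,\F$, such that:
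\begin{enumerate}
\item[(C1)] $q\mapsto[\Q]$, $E\mapsto[\E]$, $F\mapsto[\F]$ defines a ring isomorphism $\un\cong K_0(\C)$;
\item[(C2)] $\Q\E\cong\E\Q$, $\Q\F\cong\F\Q$ and $\E\E=\F\F=0$;
\item[(C3)] there is a distinguished triangle $\E\F\ra N\ra\F\E\ra\E\F[1]$, where $N$ is an iterated extension of $\Q^{n-1},\Q^{n-3},\dots,\Q^{1-n}$, each used once and in any order.
\end{enumerate}
We measure the size of $\C$ by the numbers
$$e_i(\C)=\sum_{j\in\Z}\dim_k\Hom_\C(\one,\Q^j[i]), \qquad i\in\Z.$$
We call $\C$ {\em minimal} if $e_i(\C)=0$ for $i<0$ and $e_i(\C)=1$ for $i\geq0$.
\end{defn}

Let $\Phi_m$ denote the $m$-th cyclotomic polynomial.

\begin{thm}[Main theorem]\label{main}
Let $n>0$ and let $k$ contain a root of $\Phi_{2n}$.
There is a strong categorification $\U_n$ of $\un$ over $k$.
It is a thick subcategory of the bounded derived category of finite dimensional graded modules over an algebra of dimension $5n$, and it is generated as a triangulated category by the grading shifts of $\one,\E,\F,\E\F$.
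For $n\geq2$ it is minimal.
\end{thm}

By adjoining a root of $\Phi_{2n}$ and then restricting scalars, we get a strong categorification with finite dimensional morphism spaces over every field.

One would like to go further and use only perfect complexes over a finite dimensional algebra, as in \cite{T1}.
For $n=1$ our category has this form. For all other $n$ this is impossible, and the size in Theorem \ref{main} cannot be lowered in any degree.

\begin{thm}\label{bound}
Let $n\geq2$. Every strong categorification $\C$ of $\un$ has $e_i(\C)\geq1$ for all $i\geq0$.
In particular, $\C$ is not of the form $\mathbf{K}^b(\Lambda)$ for a finite dimensional graded algebra $\Lambda$ with $\Q^j\cong\one\{j\}$.
Moreover, $N$ is not the direct sum of its $n$ factors.
\end{thm}

The last assertion contrasts with $\mathfrak{sl}_2$, where the quantum integer is lifted to a direct sum \cite[Theorem 5.10]{La}.
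The root of unity in Theorem \ref{main} is forced as well.

\begin{thm}\label{field}
Let $n\geq2$. A minimal strong categorification of $\un$ over $k$ exists if and only if $\Phi_{2n}$ has a root in $k$.
\end{thm}

Over $\mathbb{F}_2$, the ground field of \cite{T1}, this means that $n$ is a power of $2$.
Our last result assumes neither (C2) nor (C3). It shows that duals are a separate obstruction to finiteness.

\begin{thm}\label{rigid}
Let $n\geq3$. Let $\Lambda$ be a finite dimensional graded $k$-algebra of finite global dimension whose simple modules have endomorphism ring $k$.
Then $\mathbf{K}^b(\Lambda)$ has no rigid monoidal triangulated structure with $K_0\cong\un$ as a $\zq$-algebra, where $q$ acts by the grading shift.
\end{thm}

The motivation for the construction is the representation
\begin{equation}\label{matrix}
E\mapsto\begin{pmatrix}0&\qn\\0&0\end{pmatrix},\qquad F\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix}.
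\end{equation}
It shows that $1,E,F,EF$ is a basis of $\un$, and it identifies $\un$ with the ring of matrices $(a_{ij})$ over $\zq$ such that $\qn$ divides $a_{12}$ and $a_{11}-a_{22}$.
If one lifts the entries to complexes of graded vector spaces and imposes these conditions on Euler characteristics, the idempotent completion is the whole matrix category.
We need a form of divisibility by $\qn$ that passes to direct summands.
We therefore lift the entries to complexes of graded $k[x]/(x^n)$-modules and lift ``divisible by $\qn$'' to ``perfect''.

These modules are the $n$-complexes of Kapranov \cite{Ka}, whose tensor product was described by a Hopf algebra by Bichon \cite{Bi}.
The use of their projective objects to impose a cyclotomic relation is Khovanov's idea \cite{Kh1}, developed by Laugwitz and Qi \cite{LQ}.
The quiver that links the two diagonal entries is Tian's $\Gamma_1$.
The proof of Theorem \ref{bound} adapts the tensor nilpotence arguments of descent theory, as in \cite[Section 3]{Ma}.
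The weight filtration in the proof of Theorem \ref{field} is the one used for mixed Tate categories \cite{Le}.

We do not lift the comultiplication, and $\E,\F$ are not biadjoint in $\U_n$.
We also leave open whether a non-rigid $\mathbf{K}^b(\Lambda)$ can have Grothendieck ring $\un$ when (C3) is dropped.

\vspace{.3cm}
\noindent{\bf The organization of the paper:}
Section 2 contains the construction of $\U_n$ and the proof of Theorem \ref{main}.
In Section 3 we prove the lower bound.
In Section 4 we recover $k[x]/(x^n)$ and its tensor product from an arbitrary minimal categorification.
Section 5 treats duals.

\section{The monoidal category $\U_n$}
\subsection{The category $\HH_n$}
We begin with a family of tensor products, all of which will be needed in Section 4.

\begin{defn}[Category $\G(b,c)$]
For an integer $b>0$ and $c\in k^\times$, let $\G(b,c)$ be the category of finite dimensional $\Z$-graded $k[x]$-modules, where $\deg x=b$ and morphisms preserve degrees.
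The tensor product is taken over $k$, with
\begin{equation}\label{coproduct}
x(v\ot w)=xv\ot w+c^{|v|}\,v\ot xw
\end{equation}
for $v$ homogeneous of degree $|v|$.
\end{defn}

Put $Kv=c^{|v|}v$.
On a triple product $x$ acts by $x\ot1\ot1+K\ot x\ot1+K\ot K\ot x$ for either bracketing.
So $\G(b,c)$ is a monoidal category with unit $k$, and the product is exact in each variable.
Let $V\{j\}$ be $V$ with its degrees raised by $j$, and let $L_r=k[x]/(x^r)$, generated in degree $0$.
Every object is a direct sum of {\em blocks} $L_r\{j\}$.
We have $V\ot k\{1\}=V\{1\}$, and there is a natural isomorphism
\begin{equation}\label{central}
V\ot k\{1\}\cong k\{1\}\ot V,\qquad v\ot1\mapsto c^{\lfloor|v|/b\rfloor}\,1\ot v.
\end{equation}

Let $V^\vee$ be the graded dual of $V$ with $(xf)(v)=-c^{-|v|}f(xv)$.
Its blocks have the same sizes as those of $V$.
By \eqref{coproduct}, the usual linear maps $\op{ev}:V\ot V^\vee\ra k$ and $\op{coev}:k\ra V^\vee\ot V$ commute with $x$.
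In particular,
\begin{equation}\label{split}
\op{id}\ot\op{ev}:V^\vee\ot V\ot V^\vee\ra V^\vee \quad\mbox{is a split epimorphism in } \G(b,c).
\end{equation}

\begin{lemma}\label{closed}
For $m\geq2$, the modules killed by $x^m$ are closed under the tensor product of $\G(b,c)$ if and only if $\Phi_m(c^b)=0$.
\end{lemma}
\begin{proof}
Put $\zeta=c^b$, $a=x\ot1$ and $a'=K\ot x$. Then $a'a=\zeta aa'$, so
$$(a+a')^m=\sum_{r=0}^m\binom{m}{r}_{\!\zeta}a^{m-r}a'^{\,r},$$
with Gaussian binomial coefficients.
Applying this to $1\ot1\in L_m\ot L_m$, we see that closure is equivalent to $\binom{m}{r}_\zeta=0$ for $0<r<m$.
This holds if $\Phi_m(\zeta)=0$, since $\Phi_m$ divides these Gaussian polynomials over $\Z$.

Conversely, suppose that they vanish. The case $r=1$ gives $\zeta^m=1$. If $d$ is the order of $\zeta$, then
$$\sum_{r=0}^m\zeta^{r(r-1)/2}\binom{m}{r}_{\!\zeta}T^r=\prod_{i=0}^{m-1}(1+\zeta^iT)=\bigl(1-(-T)^d\bigr)^{m/d}.$$
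The left side has only two terms, so $m/d$ is $1$ or a power of the characteristic of $k$.
In both cases $\Phi_m$ is a power of $\Phi_d$ over $k$. Hence $\Phi_m(\zeta)=0$.
\end{proof}

For the rest of this section fix $n>0$ and a root $c\in k$ of $\Phi_{2n}$. Then $\Phi_n(c^2)=0$.

\begin{defn}
Let $\HH_n$ be the full subcategory of $\G(2,c)$ of modules killed by $x^n$, and let $P=L_n\{1-n\}$.
An object of $D^b(\HH_n)$ is {\em perfect} if it is isomorphic to a bounded complex of projective objects.
\end{defn}

The category $\HH_n$ is monoidal, by Lemma \ref{closed} if $n\geq2$ and trivially if $n=1$.
Its indecomposable projectives are the $P\{j\}$, and $P$ has graded dimension $\qn$.
The perfect complexes form a thick subcategory, that is, a triangulated subcategory closed under direct summands.

\begin{lemma}\label{ideal}
If $V,W\in D^b(\HH_n)$ and one of them is perfect, then $V\ot W$ is perfect.
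\end{lemma}
\begin{proof}
By \eqref{central}, $P\ot k\{j\}$ and $k\{j\}\ot P$ are isomorphic to $P\{j\}$.
The $P\{j\}$ generate the perfect complexes, the $k\{j\}$ generate $D^b(\HH_n)$, and the product is exact.
\end{proof}

\subsection{The category $\M_n$ of matrices}
\begin{defn}[Category $\M_n$]
An object $M$ of $\M_n$ consists of four objects $M_{ij}\in\HH_n$, for $i,j\in\{1,2\}$, and a morphism $\varphi_M:M_{22}\ra M_{11}$.
Morphisms are given entrywise and commute with $\varphi$.
The product is
$$(MM')_{ij}=(M_{i1}\ot M'_{1j})\oplus(M_{i2}\ot M'_{2j}).$$
The map $\varphi_{MM'}$ is $\varphi_M\ot\varphi_{M'}:M_{22}\ot M'_{22}\ra M_{11}\ot M'_{11}$ on the summand $M_{22}\ot M'_{22}$, and it is zero on $M_{21}\ot M'_{12}$.
\end{defn}

Thus $\M_n$ is the category of finite dimensional graded modules over the tensor product of $k[x]/(x^n)$ with the path algebra of a quiver with four vertices and one arrow.
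This algebra has dimension $5n$.
For $V\in\HH_n$, let $V^{ij}$ be the object whose only nonzero entry is $V$ in position $(i,j)$.
Let $\op{diag}(V)$ have both diagonal entries $V$, zero off-diagonal entries, and $\varphi=\op{id}$.

\begin{lemma}
The category $\M_n$ is monoidal with unit $\op{diag}(k)$, and $D^b(\M_n)$ is a monoidal triangulated category.
\end{lemma}
\begin{proof}
For either bracketing, the $(i,j)$ entry of $MM'M''$ is $\bigoplus_{l,m}M_{il}\ot M'_{lm}\ot M''_{mj}$.
For either bracketing, $\varphi$ is $\varphi_M\ot\varphi_{M'}\ot\varphi_{M''}$ on $M_{22}\ot M'_{22}\ot M''_{22}$ and zero on the other summands.
So the associativity constraint of $\HH_n$ gives one for $\M_n$, and similarly for the unit constraints.
The coherence axioms can be checked on entries, where they are those of vector spaces.
The product is exact in each variable. Hence the total product of bounded complexes preserves quasi-isomorphisms and mapping cones in each variable.
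\end{proof}

\subsection{The subcategory $\U_n$}
\begin{defn}
Let $\U_n$ be the full subcategory of $D^b(\M_n)$ of complexes $M$ such that $M_{12}$ and the mapping cone $C(\varphi_M)$ are perfect. Put
$$\Q=\op{diag}(k\{1\}),\qquad\E=P^{12},\qquad\F=k^{21},\qquad N=\op{diag}(P).$$
\end{defn}

These four objects, $\one$ and $\Q^{-1}=\op{diag}(k\{-1\})$ lie in $\U_n$.

\begin{lemma}\label{thick}
The subcategory $\U_n$ is thick, idempotent complete and closed under the product.
\end{lemma}
\begin{proof}
The functors $M\mapsto M_{12}$ and $M\mapsto C(\varphi_M)$ are exact, so $\U_n$ is thick.
The bounded derived category of an abelian category is idempotent complete \cite{BS}, hence so is $\U_n$.
Let $M,M'\in\U_n$. Then
\begin{gather*}
(MM')_{12}=(M_{11}\ot M'_{12})\oplus(M_{12}\ot M'_{22}),\\
C(\varphi_{MM'})=C(\varphi_M\ot\varphi_{M'})\oplus(M_{12}\ot M'_{21})\oplus(M_{21}\ot M'_{12})[1].
\end{gather*}
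By the octahedral axiom, $C(\varphi_M\ot\varphi_{M'})$ is an extension of $C(\varphi_M)\ot M'_{11}$ by $M_{22}\ot C(\varphi_{M'})$.
All the terms are perfect by Lemma \ref{ideal}.
\end{proof}

\begin{lemma}\label{generate}
As a triangulated category, $\U_n$ is generated by the objects $M\Q^j$ for $j\in\Z$ and $M\in\{\one,\E,\F,\E\F\}$.
\end{lemma}
\begin{proof}
Any $M\in\U_n$ is the direct sum of $(M_{12})^{12}$, $(M_{21})^{21}$ and its diagonal part $M^0$.
The identity of $M_{22}$ and $\varphi_M$ define a chain map $\op{diag}(M_{22})\ra M^0$.
Its cone contains $C(\varphi_M)^{11}$ as a subcomplex with acyclic quotient.
This gives a distinguished triangle
$$\op{diag}(M_{22})\ra M^0\ra C(\varphi_M)^{11}\ra\op{diag}(M_{22})[1].$$
The perfect complexes $M_{12}$ and $C(\varphi_M)$ are generated by the $P\{j\}$, and $M_{21},M_{22}$ are generated by the $k\{j\}$.
Since $\E\F=P^{11}$, the lemma follows.
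\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{thick}, $\U_n$ is an idempotent complete monoidal triangulated category.
Matrix multiplication gives $\E\E=\F\F=0$, and \eqref{central} gives $\Q M\cong M\Q$ for every $M$. This proves (C2).
We have $\E\F=P^{11}$ and $\F\E=P^{22}$, and there is an exact sequence in $\M_n$:
$$0\ra P^{11}\ra\op{diag}(P)\ra P^{22}\ra0.$$
The filtration of $P$ by the powers of $x$ has factors $k\{1-n\},k\{3-n\},\dots,k\{n-1\}$. This proves (C3).

We obtain a ring homomorphism $\un\ra K_0(\U_n)$, which is surjective by Lemma \ref{generate}.
Taking graded Euler characteristics of the entries maps $K_0(\U_n)$ to the $2\times2$ matrices over $\zq$.
The composite is the faithful representation \eqref{matrix}. This proves (C1).

The exact functor $\op{diag}$ is left adjoint to the exact functor $M\mapsto M_{22}$. Therefore
$$\Hom_{\U_n}(\one,\Q^j[i])=\Ext^i_{\HH_n}(k,k\{j\}).$$
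For $n\geq2$ the minimal projective resolution of $k$ is
$$\cdots\ra L_n\{2n+2\}\xra{x}L_n\{2n\}\xra{x^{n-1}}L_n\{2\}\xra{x}L_n.$$
It has one generator in each homological degree, so $\U_n$ is minimal.
\end{proof}

\begin{rmk}
The statement of \cite[Theorem 1.3]{T1} is recovered as follows.
The product of four copies of $\U_n$ has Grothendieck group $\un\ot_{\zq}\un$, by the basis $1,E,F,EF$ of the second factor.
The exact functor $(M_1,\dots,M_4)\mapsto M_1\oplus M_2\E\oplus M_3\F\oplus M_4\E\F$ induces the multiplication.
\end{rmk}

\section{A lower bound for the self-extensions of the unit}
In this section $\C$ is an idempotent complete monoidal triangulated category with objects $\Q,\E,\F,N$ satisfying (C2) and (C3).
We do not assume (C1), and we write $q,E,F$ for the classes of $\Q,\E,\F$.
We show that if the self-extensions of $\one$ vanish in some degree $i\geq 0$, then $\one$ decomposes into two parts which lift the diagonal matrix units in \eqref{matrix}.

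\subsection{The subcategories $\K_E$ and $\K_F$}
\begin{defn}
Let $\K_E=\{B\in\C~|~B\E=0\}$ and $\K_F=\{A\in\C~|~A\F=0\}$.
\end{defn}

Both are thick and closed under left multiplication by any object.
By (C2) they are closed under right multiplication by $\Q^{\pm1}$, hence by every object of the triangulated subcategory generated by the powers of $\Q$.
We have $\E\F\in\K_F$ and $\F\E\in\K_E$.

\begin{lemma}\label{killed}
If $A\in\K_F$ and $B\in\K_E$, then $f\ot\op{id}_N=0$ for every morphism $f:A\ra B$.
\end{lemma}
\begin{proof}
Let $\alpha:\E\F\ra N$ be the map in (C3).
Since $A\F\E=0$, the map $\op{id}_A\ot\alpha$ is an isomorphism.
The composite $(f\ot\op{id}_N)(\op{id}_A\ot\alpha)=f\ot\alpha$ factors through $B\E\F=0$.
\end{proof}

For a subcategory $\K\subset\K_F$, let $\K*\K_E$ consist of the objects $Z$ that fit in a distinguished triangle $A\ra Z\ra B\ra A[1]$ with $A\in\K$ and $B\in\K_E$.

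\begin{lemma}\label{divide}
Let $\K\subset\K_F$ be a thick subcategory with $\Hom(\K,\K_E)=0$.
Then $\K*\K_E$ is thick, and $[Z]EF\in K_0(\C)\qn$ for every $Z\in\K*\K_E$.
\end{lemma}
\begin{proof}
By orthogonality, a morphism between two such objects extends uniquely to a morphism between their triangles.
The $3\times3$ lemma then shows that $\K*\K_E$ is closed under cones.
By uniqueness, an idempotent of $Z$ extends to an idempotent of its triangle.
This splits, and a direct summand of a distinguished triangle is distinguished. So $\K*\K_E$ is thick.

For a triangle as above we have $[B]E=0$ and $[A]F=0$. Hence
$$[Z]EF=[A]EF=[A](EF+FE)=[A]\qn.\qedhere$$
\end{proof}

\subsection{The morphisms $\delta_i$}
The last step in the filtration of $N$ is a morphism $N\ra\Q^s$.
Multiply it on the right by $\Q^{-s}$ and put $N_0=N\Q^{-s}$. We get a distinguished triangle
$$N_0\xra{\pi}\one\xra{\delta}D\ra N_0[1],$$
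where $D$ is an iterated extension of objects $\Q^j[1]$ with $j\neq0$.
Define $\delta_i:\one\ra D^{\ot i}$ by
$$\delta_0=\op{id}_\one,\qquad \delta_{i+1}=(\op{id}_{D^{\ot i}}\ot\delta)\circ\delta_i.$$

\begin{prop}\label{nilpotent}
If $\delta_i=0$ for some $i\geq0$, then $EF\in K_0(\C)\qn$.
\end{prop}
\begin{proof}
We first show that $\Hom(\K_F,\K_E)=0$.
Let $f:A\ra B$ with $A\in\K_F$ and $B\in\K_E$. By Lemma \ref{killed},
$$f\circ(\op{id}_A\ot\pi)=(\op{id}_B\ot\pi)\circ(f\ot\op{id}_{N_0})=0.$$
So $f=f_1\circ(\op{id}_A\ot\delta)$ for some $f_1:AD\ra B$.
Since $AD\in\K_F$, the same argument applies to $f_1$.
After $i$ steps, $f$ factors through $\op{id}_A\ot\delta_i=0$.

By Lemma \ref{divide}, $\D=\K_F*\K_E$ is thick.
It contains $ZN_0$ for every $Z\in\C$, because of the triangle
$$Z\E\F\Q^{-s}\ra ZN_0\ra Z\F\E\Q^{-s}\ra Z\E\F\Q^{-s}[1].$$
By the octahedral axiom, the cone of $\delta_i$ is an iterated extension of the objects $D^{\ot l}N_0[1]$ for $0\leq l<i$. So it lies in $\D$.
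As $\delta_i=0$, this cone is $D^{\ot i}\oplus\one[1]$.
Therefore $\one\in\D$, and Lemma \ref{divide} applies to $Z=\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The element $EF$ belongs to a basis of $\un$, and $\qn$ is not a unit for $n\geq2$.
By Proposition \ref{nilpotent}, $\delta_i\neq0$ for all $i\geq0$.
The object $D^{\ot i}$ is an iterated extension of objects $\Q^j[i]$, so $\Hom(\one,\Q^j[i])\neq0$ for some $j$.
This proves $e_i(\C)\geq1$.

In $\mathbf{K}^b(\Lambda)$ the unit is a bounded complex, so $\Hom(\one,\one\{j\}[i])=0$ for all $j$ once $i$ is large.
Finally, if $N$ were the direct sum of its factors, the split filtration would give $\delta=0$.
\end{proof}

The same argument shows that no other choice of lifts of $E$ and $F$ satisfies the relations inside Tian's ambient category.
Recall from \cite[Theorem 1.4 and Lemma 5.1]{T1} that $K_0(R_n)$ is a Clifford algebra on $X_0,\dots,X_n$, with the decreasing monomials as a basis.
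It contains $\un$ by $E=\sum_{i\text{ even}}X_i$ and $F=\sum_{i\text{ odd}}X_i$.

\begin{cor}
Let $n\geq2$. Give $\mathbf{K}^b(R_n)$ any monoidal triangulated structure which lifts the multiplication of $K_0(R_n)$, with $\Q^j\cong\one\{j\}$.
Then no objects of classes $E$ and $F$ satisfy (C2) and (C3).
\end{cor}
\begin{proof}
The category is idempotent complete, and $\delta_i=0$ for large $i$ by boundedness.
So Proposition \ref{nilpotent} would make $EF$ divisible by $\qn$.
But $X_0X_1=q^{1-n}-X_1X_0$, so the coefficient of $X_1X_0$ in $EF$ is $-1$.
\end{proof}

\section{Minimal categorifications}
In this section $n\geq2$ and $\C$ is a strong categorification with $e_i(\C)=0$ for $i<0$ and $e_0(\C)=e_1(\C)=1$.
We may assume that $\C$ is strict, and we fix associative and unital isomorphisms $\Q^i\Q^j\cong\Q^{i+j}$.

\subsection{The abelian category generated by the unit}
There are no morphisms of negative degree between powers of $\Q$, and $\Hom(\Q^i,\Q^j)$ is $k$ for $i=j$ and zero otherwise.
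By \cite[1.3.13 and 1.3.14]{BBD}, the iterated extensions of such a family form the heart $\A$ of a bounded $t$-structure on the triangulated subcategory that they generate.
Its objects have finite length, its simple objects are the $\Q^j$, and $\Ext^1_\A(M,M')=\Hom_\C(M,M'[1])$.
The category $\A$ contains $N$ and is closed under the product, which is exact in each variable.

Let $b$ be the unique integer with $\Ext^1_\A(\one,\Q^b)\neq0$.
Since $\delta\neq0$ by Proposition \ref{nilpotent}, we have $b\neq0$.
Definition \ref{strong} is invariant under replacing $\Q$ by $\Q^{-1}$, so we assume $b>0$.

\begin{lemma}\label{heart}
There are $c\in k^\times$ and $2\leq m\leq\infty$ such that $\A$ is monoidally equivalent to the full subcategory of $\G(b,c)$ of modules whose blocks have size at most $m$.
The equivalence sends $\Q^j$ to $k\{j\}$.
\end{lemma}
\begin{proof}
We have $\Ext^1(\Q^i,\Q^j)=0$ for $j\leq i$.
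So each $M\in\A$ has a unique subobject $M_{\geq j}$ whose composition factors have exponents at least $j$ and whose quotient has only exponents less than $j$.
Moreover $M_{\geq j}/M_{\geq j+1}=V_j(M)\ot_k\Q^j$ for a finite dimensional vector space $V_j(M)$.
The functor $V=\bigoplus V_j$ to graded vector spaces is exact.
It is monoidal, because the filtration of $MM'$ is the product of the filtrations of $M$ and $M'$.

Choose $0\neq\xi\in\Ext^1(\one,\Q^b)$, and take $\xi\ot\op{id}_{\Q^j}$ as a basis of $\Ext^1(\Q^j,\Q^{j+b})$.
The object $M_{\geq j+1}/M_{\geq j+b+1}$ is semisimple, and $M_{\geq j}/M_{\geq j+b+1}$ is an extension of $V_j(M)\ot_k\Q^j$ by it.
In our basis the extension class is a linear map $x:V_j(M)\ra V_{j+b}(M)$, natural in $M$.
So $V$ is an exact functor to graded $k[x]$-modules, and $V(M\Q^j)=V(M)\{j\}$.

This functor is bijective on $\Hom$ and on $\Ext^1$ between simple objects.
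By induction on length and the five lemma, it is bijective on $\Hom$ and injective on $\Ext^1$ for all objects.
Every simple submodule of $V(M)$ is then the image of a morphism $\Q^j\ra M$.
By induction on length, the essential image of $V$ is closed under submodules and quotients.
It is also closed under direct sums and shifts.
So it consists of the modules with blocks of size at most $m$, for some $m$. We have $m\geq2$ because $\xi\neq0$.

It remains to compute $x$ on $V(MM')=V(M)\ot V(M')$. Let $v\in V_i(M)$ and $w\in V_j(M')$.
By naturality for the inclusions of $k[x]v$ and $k[x]w$, and by degrees,
$$x(v\ot w)=\alpha_{ij}\,xv\ot w+\beta_{ij}\,v\ot xw.$$
The scalars can be chosen to depend only on $i$ and $j$.
Indeed, define them using the blocks $L_2\{i\}$ and $L_2\{j\}$, and use naturality for the surjections $L_r\ra L_2\ra L_1$.
Taking $M'=\Q^j$ gives $\alpha_{ij}=1$, and taking $M=\one$ gives $\beta_{0j}=1$.
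Comparing the two bracketings of a product of three vectors, of degrees $i,j,l$, gives
$$\beta_{ij}=\beta_{i,j+l},\qquad\beta_{i+j,l}=\beta_{i,j+l}\,\beta_{jl}.$$
Hence $\beta_{ij}=c^i$ for some $c\in k^\times$, which is \eqref{coproduct}.
\end{proof}

We identify $\A$ with this category of modules. In particular it contains the dual $N^\vee$.

\subsection{The object $N$}
Let $\K$ be the thick subcategory of objects $A\in\K_F$ with $\Hom(A,\K_E)=0$, and let $\D=\K*\K_E$.
By Lemma \ref{divide}, $\D$ is thick.
If $Z\in\A\cap\D$, then $[Z]\in\zq$ is the graded dimension of $Z$, and it is divisible by $\qn$ because $EF$ is a basis element.
Setting $q=1$ gives
\begin{equation}\label{dimension}
n \mbox{ divides } \dim_kZ \quad\mbox{for all } Z\in\A\cap\D.
\end{equation}

\begin{lemma}\label{dual}
Every grading shift of $N^\vee$ lies in $\D$.
\end{lemma}
\begin{proof}
Let $A\in\K_F$, $B\in\K_E$ and $g:AN^\vee\ra B$.
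Since $AN^\vee\in\K_F$, Lemma \ref{killed} gives $g\ot\op{id}_N=0$. Thus
$$g\circ(\op{id}_{AN^\vee}\ot\op{ev})=(\op{id}_B\ot\op{ev})\circ(g\ot\op{id}_{NN^\vee})=0,$$
and $g=0$ by \eqref{split}. This shows that $AN^\vee\in\K$.

For any $Z\in\C$, the triangle $Z\E\F N^\vee\ra ZNN^\vee\ra Z\F\E N^\vee$ now shows that $ZNN^\vee\in\D$.
Take $Z=\Q^jN^\vee$. By \eqref{split}, $\Q^jN^\vee\cong N^\vee\{j\}$ is a direct summand of $ZNN^\vee$.
\end{proof}

\begin{prop}\label{forced}
We have $m=n$, $b=2$ and $\Phi_n(c^2)=0$.
Thus $\A$ is the monoidal category of graded $k[x]/(x^n)$-modules with $\deg x=2$ and product \eqref{coproduct}, and $N$ is free of rank one.
\end{prop}
\begin{proof}
Let $r$ be the size of a block of $N$, and so of a block of $N^\vee$.
By Lemma \ref{dual} all shifts of $L_r$ lie in $\D$, so $n$ divides $r$ by \eqref{dimension}.
As $\dim_kN=n$, we get $r=n$. So $N$ is a single block, and its graded dimension $\qn$ shows that $b=2$.

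If $m>n$, then $\A$ contains the exact sequence
$$0\ra L_n\{2\}\xra{(x,\,-1)}L_{n+1}\oplus L_{n-1}\{2\}\xra{(1,\,x)}L_n\ra0.$$
Then $L_{n+1}\in\D$, contrary to \eqref{dimension}. So $m=n$, and Lemma \ref{closed} gives $\Phi_n(c^2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Theorem \ref{main} gives one direction.
Conversely, a minimal strong categorification yields $c\in k$ with $\Phi_n(c^2)=0$ by Proposition \ref{forced}.
We have $\Phi_n(z^2)=\Phi_{2n}(z)$ for even $n$, and $\Phi_n(z^2)=\Phi_{2n}(z)\Phi_{2n}(-z)$ for odd $n>1$.
So $c$ or $-c$ is a root of $\Phi_{2n}$.
\end{proof}

\section{Categorifications with duals}
Let $\Lambda$ be as in Theorem \ref{rigid}. Suppose that $\mathbf{K}^b(\Lambda)$ is rigid monoidal with $K_0=\un$.
A bar denotes the involution $q\mapsto q^{-1}$ of $\zq$, and also complex conjugation.

\subsection{The Euler form}
\begin{lemma}\label{euler}
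There are a $\zq$-linear map $\tau:\un\ra\zq$ and a unital additive map $a\mapsto a^*$ on $\un$ such that the pairing $(a,b)\mapsto\tau(ab)$ is perfect and
$$(qa)^*=q^{-1}a^*,\qquad(ab)^*=b^*a^*,\qquad\tau(ab)=\tau(b^{**}a).$$
\end{lemma}
\begin{proof}
Define
$$\chi([A],[B])=\sum_{i,j}(-1)^iq^j\dim_k\Hom(A\{j\},B[i]).$$
This form is antilinear in the first variable and linear in the second.
It is perfect, since the indecomposable projectives and the simple modules give dual bases.
Let $A^*$ be a dual of $A$, with evaluation $AA^*\ra\one$. The adjunctions give
$$\chi([A]a,b)=\chi(a,[A^*]b),\qquad\chi(a[A^*],b)=\chi(a,b[A]).$$
Put $\tau=\chi(1,-)$. Then $\chi([A],b)=\tau([A^*]b)$.
So every linear functional on $\un$ has the form $b\mapsto\tau(ab)$, and this pairing is perfect.
It follows that $[A^*]$ depends only on $a=[A]$, and we call it $a^*$.
The identity $\chi(a,b)=\tau(a^*b)$ shows that $*$ is unital, additive and antilinear.
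The first adjunction gives $(ab)^*=b^*a^*$. The second gives $\tau(ab)=\chi(b^*,a)=\tau(b^{**}a)$.
\end{proof}

\subsection{Specialization at roots of unity}
Put $H=EF-FE$.
The elements $E^*$ and $F^*$ have square zero, so they have trace zero under \eqref{matrix}.
Since $2$ does not divide $\qn$, the elements of trace zero are spanned by $E,F,H$. Write
$$E^*=\alpha E+uF+hH,\qquad F^*=vE+\beta F+h'H,$$
with coefficients in $\zq$.
The element $H$ anticommutes with $E$ and $F$, and $H^2=\qn^2$.
So the relations $(E^*)^2=0$ and $E^*F^*+F^*E^*=\qn$ give
\begin{equation}\label{coefficients}
\alpha u+\qn h^2=0,\qquad\alpha\beta+uv+2\qn hh'=1.
\end{equation}

\begin{lemma}\label{imaginary}
If $z\in\mathbb{C}$ is a root of $\qn$, then $u(z)$ is a purely imaginary unit of $\Z[z]$.
\end{lemma}
\begin{proof}
Specialize $q$ to $z$. Since $|z|=1$, the two meanings of the bar agree.
The algebra $\un$ becomes the exterior algebra on $E$ and $F$.
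The element $EF$ spans an ideal, so $\tau(EF)\neq0$.
Both $H$ and $H^*=F^*E^*-E^*F^*$ become multiples of $EF$.
From $E^{**}=\bar\alpha E^*+\bar uF^*+\bar hH^*$ we get $E^{**}F=(\bar\alpha\alpha+\bar uv)EF$.
The identity $\tau(FE)=\tau(E^{**}F)$ now gives
$$|\alpha|^2+\bar uv=-1.$$
In particular $u\neq0$. By \eqref{coefficients}, $\alpha=0$ and $uv=1$. Hence $\bar u=-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
As $n\geq3$, it is divisible by an odd prime or by $4$.

Suppose that an odd prime $p$ divides $n$, and take $z=e^{2\pi i/p}$.
The homomorphism $\Z[z]\ra\mathbb{F}_p$ with $z\mapsto1$ is invariant under conjugation.
So it kills every purely imaginary element, and no such element is a unit. This contradicts Lemma \ref{imaginary}.

Suppose that $4$ divides $n$. Then $i$ and $\omega=e^{\pi i/4}$ are roots of $\qn$.
By Lemma \ref{imaginary}, $u(i)=\pm i$ and $u(\omega)=\omega^2(a+b\sqrt2)$, where $a+b\sqrt2$ is a unit of $\Z[\sqrt2]$. In particular $a$ is odd.
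The quotient map $\zq\ra\mathbb{F}_2[q]/(q^2+1)$ factors through both $\Z[i]$ and $\Z[\omega]$, and it sends $\sqrt2=\omega+\omega^{-1}$ to $0$.
Computed through $\Z[i]$, the image of $u$ is $q$. Computed through $\Z[\omega]$, it is $1$.
These are different elements, which is a contradiction.
\end{proof}

\end{document}
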